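\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator*{\res}{res}
\newcommand{\ft}{\mathfrak t}
\newcommand{\cF}{\mathcal F}

\begin{document}

\title[The KP hierarchy for dessins d'enfants]
{The KP hierarchy for dessins d'enfants\\ from two commutation relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short self-contained proof of the theorem that the generating function
for dessins d'enfants with two prescribed ramification profiles is a generalized
Kontsevich model and a tau function of the Kadomtsev--Petviashvili (KP) hierarchy.
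The combinatorial input consists of two facts: the operator that counts dessins
commutes with the cut-and-join operator, and it changes in a simple way when a fixed
point is added to a permutation. One induction turns these facts into a determinant
formula, and the Hirota relations then say that a matrix with dependent rows is
singular. The proof uses no characters, Schur functions, fermions, or unitary
integrals, and all the parameters remain formal. The one-profile and clean Belyi
morphisms are special cases.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Hurwitz numbers count branched covers of the Riemann sphere with prescribed
ramification. A connected cover $f:C\to\mathbb{C}P^1$ branched only over $0$, $1$,
and $\infty$ is called a Belyi pair, and the bipartite fat graph $f^{-1}([0,1])$ is
its {\em dessin d'enfant}.

Many generating functions of Hurwitz numbers solve integrable hierarchies, as
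Okounkov \cite{Ok} showed for double Hurwitz numbers. For dessins with the profiles
fixed at two points, Ambj{\o}rn and Chekhov \cite[Sec.~6]{AC} showed that the
generating function is a generalized Kontsevich model (GKM) and a tau function of
the KP hierarchy. Their argument uses a Feynman expansion, the Jacobian of the
singular value decomposition, the Itzykson--Zuber formula, and the integrability of
the GKM \cite{GKM}.

The KP property had been obtained earlier by the character method of Orlov and
Scherbin \cite{OS} and Goulden and Jackson \cite{GJ}; see also \cite{AMMN,GH}. This
method is quick once three theories are in place: the Frobenius correspondence
between characters and Schur functions, the evaluation of central elements by
contents of Young diagrams, and the description of tau functions by Pl\"ucker
coordinates.

A third approach is through differential equations. For one profile, Zograf \cite{Z}
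and Kazarian and Zograf \cite{KZ} derived an evolution equation by edge surgery and
then appealed to the action of $\widehat{\mathfrak{gl}}(\infty)$ on tau functions.
For two profiles, Chapuy and Do{\l}\k{e}ga \cite{CD} obtained the Schur expansion
without representation theory, as a case of a much more general theorem. They
construct the operators that add a vertex of any given degree, prove that these
operators are iterated commutators (which is the hard step), and compare the result
with Jack polynomials.

In this note we need only a vertex of degree one. Dessins are counted by an operator
$D$ of multiplication by a central element of the group algebra, so $D$ commutes
with the cut-and-join operator $W$ for a trivial reason. The way $D$ passes through
the first time $p_1$ is just as elementary. Since every time $p_k$ is an iterated
commutator of $W$ and $p_1$, these two relations determine $D$, and in Miwa variables
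they can be solved at sight. We thus never diagonalize $D$ and never analyze the
removal of a vertex of higher degree.

The ingredients have a history. The operator $W$ is Goulden's \cite{Go}, and our
relation for $p_1$ is a form of Jucys's factorization \cite{Ju}. Conjugating a
Laplacian by the Vandermonde determinant and reaching higher operators by commutators
goes back to Harish-Chandra \cite{HC}; for class algebras, compare \cite{LT}. The
iterated commutators appear in \cite{CD,WLZZ}, and their realization by the
one-variable operators of Sec.~\ref{s:det} is in the paper of Mironov, Mishnyakov,
Morozov, and Popolitov \cite{MMMP}. That paper and \cite{CD} are the closest to ours.
In that line of work, the counterpart of $D$ is specified by its eigenvalues on Schur
or Jack functions. The passage from determinants to bilinear relations is classical
\cite{Mi,GKM}. What we add is the observation that two relations, read off from the
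definition of the counting problem, suffice for the whole theorem.

We recall the usual encoding of covers by their monodromy. Let $c(\sigma)$ denote the
number of cycles of a permutation $\sigma$.

\begin{lemma}[see {\cite[Ch.~1]{LZ}}]\label{l:mon}
Isomorphism classes of Belyi pairs of degree $d$ correspond bijectively to transitive
pairs $(\sigma,\rho)\in S_d\times S_d$ up to simultaneous conjugation. The
automorphism group is the stabilizer of the pair, the profiles at $\infty$, $0$, $1$
are the cycle types of $\sigma$, $\rho$, $\sigma\rho$, and the genus is given by
$2-2g=c(\sigma)+c(\rho)+c(\sigma\rho)-d$.
\end{lemma}

Our {\bf counting problem} is that of \cite[Sec.~6]{AC}. For a dessin $\Gamma$ with
$\ell$ preimages of $0$, profile $(r_1,r_2,\dots)$ at $\infty$, and profile
$(s_1,s_2,\dots)$ at $1$, we record all these data in
\begin{equation}\label{F}
\cF=\sum_\Gamma\frac{N^{2-2g}}{|\Aut\Gamma|}\,\beta^{\ell}
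\prod_i t_{r_i}\prod_j \ft_{s_j}.
\end{equation}
We absorb the parameter $N$ by setting
\begin{equation}\label{dict}
u=\beta N,\qquad p_k=N\ft_k,\qquad q_k=N^{1-k}t_k,\qquad \tau=e^{\cF}.
\end{equation}
The KP times are $p_k/k$; the constant factors relating them to $\ft_k$ are left
implicit in \cite{AC}. That $\tau$ is a {\em tau function} in these times means that
it satisfies the bilinear Hirota relations
\begin{equation}\label{Hirota}
H(p,p'):=\res_{\zeta=0}\;
e^{\sum_{k\ge1}(p_k-p'_k)\zeta^k/k}\,
\tau\bigl(\{p_k-\zeta^{-k}\}\bigr)\,\tau\bigl(\{p'_k+\zeta^{-k}\}\bigr)\,d\zeta=0 .
\end{equation}

The note is organized as follows. In Sec.~\ref{s:model}, we define $D$ and find its
two relations. In Sec.~\ref{s:det}, we solve them and obtain $\tau$ as a ratio of
determinants. In Sec.~\ref{s:hirota}, we deduce \eqref{Hirota}, which completes the
proof of the main theorem. In Sec.~\ref{s:gkm}, we write $\tau$ as a matrix integral
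and specialize to the other models of \cite{AC}.

All series are formal in $q_1,q_2,\dots$, and all identities, including those with
integrals, are understood coefficient by coefficient. Every coefficient of $\tau$ is
a polynomial in $u$ and the $p_k$.

\section{The model}\label{s:model}

For $\sigma\in S_d$, let $p_\sigma$ be the product of $p_k$ over the cycles of
$\sigma$, where $k$ is the length of the cycle, and define $q_\sigma$ likewise.
Lemma~\ref{l:mon} and the exponential formula give
\begin{equation}\label{tau}
\tau=\sum_{d\ge0}\frac1{d!}\sum_{\sigma,\rho\in S_d}
q_\sigma\,u^{c(\rho)}\,p_{\sigma\rho}.
\end{equation}
We define two $\mathbb Q[u]$-linear operators on $\mathbb Q[u][p_1,p_2,\dots]$ by
\[
Dp_\sigma=\sum_{\rho\in S_d}u^{c(\rho)}p_{\sigma\rho},\qquad
Wp_\sigma=\sum_{1\le a<b\le d}p_{\sigma\,(a\,b)}\qquad(\sigma\in S_d).
\]
The elements $\sum_\rho u^{c(\rho)}\rho$ and $\sum_{a<b}(a\,b)$ of the group algebra
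are central. Hence the right-hand sides depend only on the cycle type of $\sigma$,
and $DW=WD$. Since a permutation is a set of cycles,
\begin{equation}\label{tauD}
\tau=D\sum_{d\ge0}\frac1{d!}\sum_{\sigma\in S_d}q_\sigma p_\sigma
=D\exp\Bigl(\sum_{k\ge1}\frac{q_kp_k}{k}\Bigr).
\end{equation}

A transposition $(a\,b)$ either joins two cycles of $\sigma$ or cuts one. Two cycles
of lengths $k$ and $l$ are joined by $kl$ transpositions. In a cycle of length $k+l$,
there are $k+l$ ordered pairs $(a,b)$ with $b=\sigma^k(a)$, and each of them cuts the
cycle into parts of lengths $k$ and $l$. Therefore
\begin{equation}\label{W}
W=\frac12\sum_{k,l\ge1}\Bigl(kl\,p_{k+l}\frac{\partial^2}{\partial p_k\partial p_l}
+(k+l)\,p_kp_l\frac{\partial}{\partial p_{k+l}}\Bigr).
\end{equation}
Regarding $p_k$ as a multiplication operator, we read off that
\begin{equation}\label{L}
L:=[W,p_1]=\sum_{k\ge1}k\,p_{k+1}\frac{\partial}{\partial p_k},
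\qquad [[W,p_1],p_k]=k\,p_{k+1}.
\end{equation}

The monomial $p_1p_\sigma$ corresponds to $\sigma$ with a new fixed point $d+1$.
Every element of $S_{d+1}$ arises exactly once from some $\rho\in S_d$ in one of two
ways. Either we add the fixed point $d+1$, which creates a cycle, or we form
$\rho\,(a\ \,d{+}1)$ with $a\le d$, which inserts $d+1$ after $a$ and keeps the number
of cycles. Left multiplication by $\sigma$ replaces $\rho$ by $\sigma\rho$ in both
cases, and summing over all the insertions amounts to applying $L$. So
$D(p_1p_\sigma)=\sum_\rho u^{c(\rho)}(up_1+L)p_{\sigma\rho}$. This is all the
combinatorics we need.

\begin{lemma}\label{l:two}
The operator $D$ satisfies $D1=1$ and the two relations
\[
DW=WD,\qquad Dp_1=(up_1+L)D.
\]
\end{lemma}

\section{The determinant formula}\label{s:det}

\subsection{The Miwa variables}
Fix $n\ge1$. For a polynomial $f$ in the times, let $f[z]=f[z_1,\dots,z_n]$ be its
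value at $p_k=\sum_{j=1}^n z_j^{-k}$, and let
\[
\Delta=\Delta(z)=\det\bigl(z_j^{\,i-1}\bigr)_{i,j=1}^n=\prod_{i<j}(z_j-z_i).
\]
We use two operators in one variable $z$, with $\partial=d/dz$:
\[
y=\frac uz-\partial,\qquad w=\frac12z^2\partial^2+z\partial .
\]
They act on monomials by $yz^m=(u-m)z^{m-1}$ and $wz^m=\frac12m(m+1)z^m$. For any
such operator $a$, let $a_j$ be its copy acting on $z_j$, and put
$\widehat a=a_1+\dots+a_n$. Clearly $[\widehat a,\widehat b]=\widehat{[a,b]}$.

Because $\sum_j\partial_j\Delta=0$ and $-\sum_j\partial_j\,p_k[z]=k\,p_{k+1}[z]$,
we have
\begin{equation}\label{yhat}
\widehat y\,\bigl(\Delta\, f[z]\bigr)=\Delta\cdot\bigl((up_1+L)f\bigr)[z].
\end{equation}

All monomials of $\Delta$ have the same set of exponents, so
$\widehat w\Delta=\kappa\Delta$ for a constant $\kappa$. By the Leibniz rule,
\[
\Delta^{-1}(\widehat w-\kappa)(\Delta g)
=\widehat w g+\sum_{i<j}\frac{z_i^2\partial_ig-z_j^2\partial_jg}{z_i-z_j}.
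\]
We take $g=f[z]$ and apply the chain rule to the right-hand side. The coefficient of
$\partial^2f/\partial p_k\partial p_l$ is $\frac12kl\,p_{k+l}[z]$, and the coefficient
of $\partial f/\partial p_m$ is
\[
\frac{m(m-1)}2\sum_jz_j^{-m}
+m\sum_{i<j}\ \sum_{\substack{k+l=m\\ k,l\ge1}}z_i^{-k}z_j^{-l}
=\frac m2\sum_{\substack{k+l=m\\ k,l\ge1}}p_k[z]\,p_l[z].
\]
These are the coefficients in \eqref{W}, so
\begin{equation}\label{what}
(\widehat w-\kappa)\bigl(\Delta\, f[z]\bigr)=\Delta\cdot(Wf)[z].
\end{equation}

\subsection{From the first time to all times}
Put $Tf=\Delta\cdot(Df)[z]$. By \eqref{yhat} and \eqref{what}, Lemma~\ref{l:two}
becomes
\begin{equation}\label{T}
T1=\Delta,\qquad TW=(\widehat w-\kappa)\,T,\qquad Tp_1=\widehat y\,T .
\end{equation}
Since $y$ lowers the degree of a monomial by one, evaluation on $z^m$ shows that
\begin{equation}\label{wy}
[w,y]=-y\,z\partial,\qquad [[w,y],y^k]=k\,y^{k+1}.
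\end{equation}
Thus the powers $y^k$ obey the same recursion as the times $p_k$ in \eqref{L}. If
$Tp_k=\widehat{y^k}\,T$ for some $k$, then
\[
k\,Tp_{k+1}=T\,[[W,p_1],p_k]
=\bigl[[\widehat w,\widehat y],\widehat{y^k}\bigr]\,T
=k\,\widehat{y^{k+1}}\,T .
\]
By induction, $Tp_k=(y_1^k+\dots+y_n^k)\,T$ for every $k\ge1$.

Let $V(x)=\sum_{k\ge1}q_kx^k/k$. The operators $y_j$ commute, so \eqref{tauD} gives
\[
\Delta\,\tau[z]=T\exp\Bigl(\sum_{k\ge1}\frac{q_kp_k}{k}\Bigr)
=e^{V(y_1)}\cdots e^{V(y_n)}\det\bigl(z_j^{\,i-1}\bigr).
\]
The factor $e^{V(y_j)}$ acts on the $j$th column only, and we arrive at the following
statement.

\begin{lemma}\label{l:det}
For every $n\ge1$,
\begin{equation}\label{det}
\tau[z_1,\dots,z_n]=\frac{\det\bigl(\phi_i(z_j)\bigr)_{i,j=1}^n}{\Delta(z)},
\qquad \phi_i(z)=e^{V(u/z-\partial)}\,z^{i-1}.
\end{equation}
\end{lemma}

\section{The bilinear Hirota relations}\label{s:hirota}

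Let $\Phi(z_1,\dots,z_n)$ be the numerator in \eqref{det}. We choose distinct nonzero
numbers $z_0,\dots,z_n$ and $v_1,\dots,v_{n-1}$ and evaluate \eqref{Hirota} at
\begin{equation}\label{sub}
p_k=\sum_{j=0}^{n}z_j^{-k},\qquad p'_k=\sum_{l=1}^{n-1}v_l^{-k}.
\end{equation}
The exponential in \eqref{Hirota} becomes the Taylor series at $\zeta=0$ of
$C\prod_l(\zeta-v_l)/\prod_j(\zeta-z_j)$, where $C$ does not depend on $\zeta$.
Each coefficient of the product of the two tau functions is a polynomial in
$\zeta^{-1}$. Each coefficient of the integrand is therefore a rational function
that is $O(\zeta^{-2})$ at infinity and has poles only at $0$ and the $z_j$. At
$\zeta=z_j$, the shifts remove $z_j$ from the first set of variables and append it to
the second, after which both sets have $n$ elements. Writing $z\setminus z_j$ for
the first set, we obtain from the residue theorem and Lemma~\ref{l:det} that
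\begin{align*}
H&=-C\sum_{j=0}^n\frac{\prod_l(z_j-v_l)}{\prod_{i\ne j}(z_j-z_i)}\;
\tau[z\setminus z_j]\;\tau[v,z_j]\\
&=-\frac{C}{\Delta(z_0,\dots,z_n)\,\Delta(v)}
\sum_{j=0}^n(-1)^{n-j}\,\Phi(z\setminus z_j)\,\Phi(v,z_j).
\end{align*}
The last sum is the expansion along the bottom row of
\[
\begin{vmatrix}
\phi_1(z_0)&\cdots&\phi_1(z_n)\\
\vdots&&\vdots\\
\phi_n(z_0)&\cdots&\phi_n(z_n)\\
\Phi(v,z_0)&\cdots&\Phi(v,z_n)
\end{vmatrix}.
\]
Expanding $\Phi(v,\zeta)$ along its last column shows that it is a linear combination
of $\phi_1(\zeta),\dots,\phi_n(\zeta)$. So the bottom row depends linearly on the
others, and $H$ vanishes at \eqref{sub}.

A given coefficient of $H$ is a polynomial in $u$ and in the variables $p_k,p'_k$
with $k\le K$, for some $K$. When $n>K$, the corresponding power sums \eqref{sub} are
algebraically independent, so this polynomial is zero. We have proved the main
theorem.

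\begin{theorem}\label{t:main}
The exponential $\tau=e^{\cF}$ of the two-profile generating function \eqref{F}
satisfies the bilinear Hirota relations \eqref{Hirota} identically in $\beta$, $N$,
and $t_1,t_2,\dots$. It is thus a tau function of the KP hierarchy in the times
$p_k/k=N\ft_k/k$, and its Miwa form is the ratio of determinants \eqref{det}.
\end{theorem}

\begin{remark}\label{r:sym}
The substitution $(\sigma,\rho)\mapsto(\sigma\rho,\rho^{-1})$ in \eqref{tau}
interchanges $p$ and $q$, so $\tau$ is also a tau function in the times $q_k/k$.
Moreover, with $\deg p_k=\deg q_k=k$, every term of $\tau$ has the same degree in $p$
as in $q$. We may therefore give the $q_k$ arbitrary values and regard $\tau$ as a
power series in the $p_k$.
\end{remark}

\begin{remark}
The proof extends to more branch points. Let $D'$ be the operator $D$ with $u$
replaced by $u'$. By Lemma~\ref{l:two} and \eqref{wy}, the map $TD'$ satisfies
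\eqref{T} with $y$ replaced by $u'y+[w,y]=y\,(u'-z\partial)$, which again lowers the
degree by one. Iterating, we obtain \eqref{det} and \eqref{Hirota}, with
$z^{-1}\prod_i(u_i-z\partial)$ in place of $u/z-\partial$, for covers with two
prescribed profiles and any number of further branch points whose preimages are
counted by parameters $u_i$.
\end{remark}

\section{The generalized Kontsevich model}\label{s:gkm}

We now return to the integrals of \cite{AC}, which played no role above. Let $u\ge n$
be real and let all $z_j>0$. From
$y^mz^{i-1}=(u-i+1)(u-i+2)\cdots(u-i+m)\,z^{i-1-m}$ and Euler's integral we get
\[
\phi_i(z)=\frac{z^u}{\Gamma(u-i+1)}\,(-\partial)^{n-i}
\int_0^\infty x^{u-n}e^{-zx+V(x)}\,dx,\qquad 1\le i\le n.
\]
Hence \eqref{det} is the GKM ratio of determinants of \cite[Sec.~6]{AC}, including
the normalization factor $\prod_jz_j^u$.

For the matrix form, let $Z$ be a positive definite Hermitian $n\times n$ matrix with
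eigenvalues $z_j$. Let $\langle\,\cdot\,\rangle$ denote the average over positive
definite Hermitian matrices $X$ with the weight $(\det X)^{u-n}e^{-\tr ZX}$. In
Appendix~\ref{a:mom} we check that the total mass of this weight is
$\mathrm{const}\cdot(\det Z)^{-u}$ and that
\begin{equation}\label{mom}
\bigl\langle f(\tr X,\tr X^2,\dots)\bigr\rangle=(Df)[z]
\end{equation}
for every polynomial $f$. By \eqref{tauD}, it follows that
$\tau[z]=\langle e^{\tr V(X)}\rangle$. Taking $n=\gamma N$ and $Z=|\Lambda|^{-2}$,
and rescaling $X\to NX$, we obtain the following statement.

\begin{theorem}\label{t:gkm}
Let $N>0$, let $\gamma N$ be a positive integer, and let $\beta\ge\gamma$. If
$\Lambda$ is an invertible diagonal matrix of size $\gamma N$ and
$N\ft_s=\tr|\Lambda|^{2s}$, then
\begin{equation}\label{GKM}
e^{\cF}=\mathrm{const}\cdot(\det|\Lambda|)^{-2\beta N}\int_{X>0}dX\,
e^{N\tr\left[-|\Lambda|^{-2}X+\sum_{m\ge1}t_mX^m/m+(\beta-\gamma)\log X\right]},
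\end{equation}
where the constant depends neither on $\Lambda$ nor on the $t_m$.
\end{theorem}

The remaining counting problems of \cite{AC} are specializations, after a relabeling
of the branch points and of the parameters. If all the $t_m$ are equal, only the
profile at $1$ is recorded. Theorem~\ref{t:main} is then the one-profile theorem
\cite[Theorem~2.2]{AC}, and \eqref{GKM} is the two-logarithm model. If $t_m=0$ for
$m>2$, we count clean Belyi morphisms, and \eqref{GKM} is the Kontsevich--Penner
model of \cite[Sec.~5]{AC}. Finally, $\Lambda=1$ gives $\ft_s=\gamma$ for all $s$, and
\eqref{GKM} becomes the Hermitian one-matrix model of \cite[Sec.~4]{AC}.

\section{Conclusion}

We have derived the GKM form and the KP property of the two-profile generating
function from the two relations of Lemma~\ref{l:two}. We have not revisited the genus
expansions computed in \cite{AC}.

The argument also shows where the restriction to two profiles enters. The relation
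$DW=WD$ holds when $u^{c(\rho)}$ is replaced by any class function of $\rho$. The
relation for $p_1$ requires that inserting a point into a cycle of $\rho$ leave the
weight unchanged, and this fails when the third profile is recorded in full.

\appendix
\section{Deriving the moment formula}\label{a:mom}

Formula \eqref{mom} is a known expression for the moments of the complex Wishart
distribution \cite{GLM}; we include a proof for completeness. The integral
\[
I(Z)=\int_{X>0}(\det X)^{u-n}e^{-\tr ZX}\,dX
\]
converges for $u\ge n$ and may be differentiated under the integral sign. The
substitution $X\to Z^{-1/2}XZ^{-1/2}$ has the Jacobian $(\det Z)^{-n}$, as one sees in
an eigenbasis of $Z$. Hence $I(Z)=I(1)(\det Z)^{-u}$.

Let $\delta_A$ be minus the derivative with respect to $Z$ in the direction of a
Hermitian matrix $A$. It inserts the factor $\tr AX$ into the integral, and
\[
\delta_A(\det Z)^{-u}=u\,\tr(Z^{-1}A)\,(\det Z)^{-u},\qquad
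\delta_AZ^{-1}=Z^{-1}AZ^{-1}.
\]
Each new derivative therefore either starts a new trace, with the factor $u$, or
inserts its matrix into an existing trace. This is the passage from $S_d$ to $S_{d+1}$
of Sec.~\ref{s:model}, and induction on $d$ gives
\[
\Bigl\langle\prod_{a=1}^d\tr A_aX\Bigr\rangle
=\sum_{\rho\in S_d}u^{c(\rho)}
\prod_{\text{cycles }(a_1\dots a_k)\text{ of }\rho}
\tr\bigl(Z^{-1}A_{a_1}\cdots Z^{-1}A_{a_k}\bigr).
\]
By multilinearity this holds for all complex matrices $A_a$. For matrix units it reads
\[
\Bigl\langle\prod_{a=1}^dX_{i_aj_a}\Bigr\rangle
=\sum_{\rho\in S_d}u^{c(\rho)}\prod_{a=1}^d(Z^{-1})_{i_aj_{\rho(a)}}.
\]
We set $j_a=i_{\sigma(a)}$ and sum over $i_1,\dots,i_d$. The left-hand side becomes
the average of $p_\sigma$ at $p_k=\tr X^k$, and the right-hand side becomes
$\sum_\rho u^{c(\rho)}p_{\sigma\rho}[z]=(Dp_\sigma)[z]$. This proves \eqref{mom}.

\end{document}
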